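\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Translating Solitons with Subcritically Integrable Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete $n$-dimensional translator of the mean curvature flow, of any codimension, is a plane if its second fundamental form lies in $L^p$ with $p=1$ or $2\le p<n$. It follows that $\int|A|^2<\infty$ forces flatness in every dimension. For embedded hypersurfaces we obtain the same conclusion for all $1\le p<n$. Finally, we show that the gap in the first result is real: for each $1<p<2$ there is a complete, non-flat, immersed translator in $\R^3$ with $A\in L^p$ and finite Willmore energy.
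\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F:\Sigma^n\to\R^N$, $n\ge2$, be a smooth immersion of a connected manifold without boundary. We call $\Sigma$ a translator if its mean curvature vector satisfies
\begin{equation}\label{transeq}
H=V^\perp
\end{equation}
for a fixed unit vector $V$. The translates $F+tV$ then move by mean curvature, and such solutions model Type II singularities of the flow. The simplest translators are the $n$-planes parallel to $V$. We ask which integrability conditions on the second fundamental form $A$ single them out.

Khan \cite{K} proved that a complete embedded translator in $\R^3$ with one end and $\int|A|^2<\infty$ is a plane. Lynch and Tinaglia \cite{LT} removed the hypothesis on the ends, and Han, Li, Sun and Zhou \cite{HLSZ} treated immersed surfaces in $\R^4$. Related theorems under asymptotic or geometric hypotheses appear in \cite{GMM,MR,NT}. The most general result that we know is due to Y.~Han \cite[Theorem 1.1]{H}: a complete translator $\Sigma^n\to\R^N$ with $\int|A|^n<\infty$ is a plane.

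The exponent $n$ is scale invariant, and for it $\epsilon$-regularity gives pointwise curvature decay. When $p<n$, a neck of size $r$ contributes only about $r^{n-p}$ to $\int|A|^p$. Finiteness of this integral therefore gives no evident control of the curvature, the topology, the number of ends, or the volume growth. We prove the following theorems without assuming any of these, and without assuming properness.

\begin{thm}\label{immersed}
Let $\Sigma^n\to\R^N$ be a complete immersed translator with
\begin{equation}\label{hyp}
\int_\Sigma|A|^p<\infty,
\end{equation}
where $p=1$ or $2\le p\le n$. Then $\Sigma$ is a plane parallel to $V$.
\end{thm}

In particular, Khan's hypothesis $\int|A|^2<\infty$ implies flatness in every dimension and codimension. For embedded hypersurfaces, by which we mean injectively immersed ones, no exponent is missing.

\begin{thm}\label{embedded}
Let $\Sigma^n\subset\R^{n+1}$ be a complete embedded translator that satisfies \eqref{hyp} for some $1\le p\le n$. Then $\Sigma$ is a hyperplane parallel to $V$.
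\end{thm}

In both statements the case $p=n$ is Han's theorem, which we quote. We prove the cases $p<n$. One might expect Theorem \ref{immersed} to hold for all $1\le p\le n$, or expect $\int|H|^2<\infty$ to suffice for complete surfaces. Both expectations are false.

\begin{thm}\label{examples}
For every $p\in(1,2)$ there is a complete, simply connected, non-flat immersed translator in $\R^3$ with $\int|A|^p<\infty$ and $\int|H|^2<\infty$.
\end{thm}

For surfaces, this settles the question on the whole interval $1\le p\le2$. Rigidity holds throughout for embedded surfaces in $\R^3$, and exactly at the two endpoints for immersed ones. We do not know whether examples with $1<p<2$ exist when $n\ge3$, and we do not treat $p<1$ or $p>n$. The bowl soliton satisfies \eqref{hyp} for every $p>n+1$.

Here is an outline of the proofs. Let $z=\langle F,V\rangle$. Then $\Delta z=|H|^2$, so it is enough to show that $\nabla z$ has no flux at infinity. This strategy goes back to Neves and Tian \cite{NT} and is used in \cite{GMM,H,LT}. We estimate the flux by comparing $*dz$ with a constant form, which is a calibration argument in the spirit of \cite{MR}. The difficulty is to find the constant form.

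In \S3 we prove that any complete submanifold with $A\in L^p$, $2\le p<n$, is covered up to finite volume by countably many Lipschitz graphs, whose holes have finite total perimeter. This plays the role that Simon's graphical decomposition \cite{Si} plays in \cite{K}, but it needs no area bound. The key step is that most triangles in a tangent plane lift to closed curves in $\Sigma$, and this is where $p\ge2$ enters. In \S4 a singular integral estimate shows that no flux escapes along any one graph, and summing gives Theorem \ref{immersed}.

In \S5 embeddedness yields a single tangent plane at infinity, and a Hardy inequality takes the place of the decomposition. In \S6 we construct the examples by desingularizing an infinitely branched cover of a plane.

\section{Preliminaries}

Write $h=|H|^2\le1$. From \eqref{transeq} we get $\nabla z=V^\top$, $|\nabla z|^2=1-h$ and $\Delta z=h$. Thus
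\begin{equation}\label{flux}
\int_\Sigma fh=-\int_\Sigma\nabla f\cdot\nabla z
\end{equation}
for compactly supported $f\in W^{1,1}$. A complete translator is noncompact and has bounded mean curvature, so it has infinite volume. For $L\ge1$, let $\phi_L$ be a cutoff that equals $1$ on the intrinsic ball of radius $L$ about a fixed point, vanishes outside the ball of radius $2L$, and has $|\nabla\phi_L|\le1/L$. Then $|F|\,|\nabla\phi_L|\le C$.

In Theorems \ref{immersed} and \ref{embedded} it suffices to prove that $H\equiv0$. For then $V$ is tangent, so $\Sigma$ is isometric to a product with a line and $|A|$ is constant along the lines. Now \eqref{hyp} gives $A\equiv0$.

\begin{lem}\label{stokes}
Let $f$ be locally Lipschitz, supported in an oriented open subset of $\Sigma$, with $\nabla f\in L^1$. For every constant $(n-1)$-form $\omega$ on $\R^N$,
\[
\int_\Sigma df\wedge\omega=-\lim_{L\to\infty}\int_\Sigma f\,d\phi_L\wedge\omega=0.
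\]
\end{lem}

\begin{proof}
Write $\omega=d\gamma$ with $|\gamma|\le C|F|$ along $\Sigma$. By Stokes' theorem,
\[
\int\phi_L\,df\wedge\omega=-\int f\,d\phi_L\wedge\omega=\pm\int df\wedge d\phi_L\wedge\gamma .
\]
The last integral is at most $C\int_{\spt\nabla\phi_L}|\nabla f|$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{immersed} for $p=1$]
After passing to a double cover, we may assume that $\Sigma$ is oriented. Contracting $V$ with the unit $n$-form of the tangent plane gives $*dz=\sum_I\tau_I\,dx^I$ on $\Sigma$. Here the $dx^I$ are the coordinate $(n-1)$-forms and $|\nabla\tau_I|\le C|A|$. By \eqref{flux} and Lemma \ref{stokes},
\[
\int\phi_Lh=-\sum_I\int\tau_I\,d\phi_L\wedge dx^I\longrightarrow0. \qedhere
\]
\end{proof}

Our basic tool for $p>1$ is the lifting of segments. We identify the tangent plane $T_x$ with the orthogonal projection onto it and use the operator norm, so that $|dT/ds|\le|A|$ along unit speed curves. Fix an $n$-plane $P$, and let $\pi:\Sigma\to P$ be $F$ followed by orthogonal projection. Let $X=\{x:|T_x-P|<c_0\}$, where $c_0<1$. Then $\pi:X\to P$ is a local diffeomorphism. We give $X$ the pullback of Lebesgue measure, written $|\cdot|$, which is comparable to volume.

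For $x\in X$ and $v\in P$, lift the segment from $\pi x$ to $\pi x+v$ to $X$, starting at $x$ and continuing as far as possible. Let $\kappa(x,v)$ be the integral of $|A|$ along this lift. If the whole segment lifts, we call its endpoint $E_x(v)$ and say that $x$ \emph{sees} $E_x(v)$. Seeing is symmetric, and $x$ sees at most one point over each point of $P$. By completeness, $E_x(v)$ exists whenever $\kappa(x,v)<c_0-|T_x-P|$. For fixed $v$, the map $x\mapsto E_x(v)$ is injective and preserves measure on its domain. Minkowski's inequality therefore gives
\begin{equation}\label{segments}
\|\kappa(\cdot,v)\|_{L^p(X)}\le C|v|\,\|A\|_{L^p}.
\end{equation}

We also need the area inequality of Hartman \cite{Ha}. If $Z$ is a set of $m$ points in a complete surface with Gauss curvature $K$, and $N_\rho$ is its $\rho$-neighborhood, then
\begin{equation}\label{hartman}
\operatorname{Area}(N_\rho)\le\rho^2\Big(\pi m+\frac12\int_{N_\rho}|K|\Big).
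\end{equation}
Indeed, along a minimizing geodesic from $Z$ the polar area element satisfies $J''=-KJ$. Hence $J(t)\le t(1+\int_0^t|K|J)$ up to the cut point, and we integrate.

\section{Decomposition into Sheets}

The goal of this section is the following proposition, which does not use the translator equation.

\begin{prop}\label{sheets}
Let $F:\Sigma^n\to\R^N$ be a complete immersion with $A\in L^p$, $2\le p<n$, and let $0<\delta\le10^{-2}$. There are countably many $n$-planes $P_\alpha$, open sets $U_\alpha\subset P_\alpha$, smooth maps $s_\alpha:U_\alpha\to\Sigma$, and locally Lipschitz functions $\chi_\alpha:P_\alpha\to[0,1]$ with $\spt\chi_\alpha\subset U_\alpha$, such that:
\begin{itemize}
\item[(i)] $F(s_\alpha(y))=y+u_\alpha(y)$, where $u_\alpha:P_\alpha\to P_\alpha^\perp$ is Lipschitz and $|Du_\alpha|\le\delta$ on $U_\alpha$;
\item[(ii)] $\sum_\alpha\int_{P_\alpha}\big(1-\chi_\alpha+|D\chi_\alpha|+|D\chi_\alpha|^{6/5}\big)<\infty$;
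\item[(iii)] the sets $s_\alpha(\{\chi_\alpha=1\})$ cover $\Sigma$ up to a set of finite volume.
\end{itemize}
\end{prop}

The case $p=2$ requires some care in the choice of planes. Given an $n$-plane $P$ and a $2$-plane $\Pi\subset P$, let $\Lambda$ be the orthogonal complement of $\Pi$ in $P$. For $a\in\Lambda$, let $\Sigma_{\Pi,a}$ be the set of points of $\Sigma$ whose projection to $\Lambda$ is $a$. By Sard's theorem, this slice is a complete smooth surface for almost every $a$. Let $\mathcal K(P)$ be the average over $\Pi$ of $\int_\Lambda\big(\int_{\Sigma_{\Pi,a}}|K|\big)\,da$.

\begin{lem}\label{slices}
If $A\in L^2$ and $n\ge3$, then $\mathcal K(P)<\infty$ for almost every $P$.
\end{lem}

\begin{proof}
Let $\sigma$ be the least singular value of the projection $T_x\to\Lambda$. A vector $\zeta$ that is orthogonal to $\Lambda$ and to the slice satisfies $\sigma|\zeta^\top|\le|\zeta^\perp|$. The second fundamental form of the slice takes values in such vectors, and its component normal to $\Sigma$ is the restriction of $A$. Hence $|K|\le C|A|^2/\sigma^2$. The coarea factor is at most $\sigma$, so
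\[
\int_\Lambda\int_{\Sigma_{\Pi,a}}|K|\le C\int_\Sigma|A|^2/\sigma .
\]
It remains to see that $1/\sigma$ has finite mean over $\Lambda$. Take $\Lambda$ to be the range of a Gaussian $N\times(n-2)$ matrix $\Gamma$. Then $\sigma\ge\sigma_{\min}(T_x\Gamma)/\|\Gamma\|$. Moreover $\sigma_{\min}^{-2}\le\sum_i d_i^{-2}$, where $d_i$ is the distance from the $i$th column of $T_x\Gamma$ to the span of the others. Each $d_i$ is distributed as the length of a standard Gaussian vector in $\R^3$, so $d_i^{-2}$ has finite mean. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Choose finitely many planes $P$ such that every $n$-plane is at distance less than $\delta/5$ from one of them. If $p=2$, choose them with $\mathcal K(P)<\infty$. Let $\epsilon=\int|A|^p$, with $\sum_P\mathcal K(P)$ added if $p=2$. This quantity scales like length to the power $n-p>0$, and the proposition is invariant under dilations. We may therefore assume that $\epsilon$ is as small as we wish. Fix one of the planes $P$ and put $X=\{|T_x-P|<\delta\}$.

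Identify $P$ with $\R^n$. By a \emph{cube} we mean a set $r(m+[-\frac12,\frac12)^n)$, where $r\in3^{\mathbb Z}$ and $m\in\mathbb Z^n$. Each cube has a parent of side $3r$, and any two cubes have a common ancestor. We write $\lambda Q$ for the concentric dilate of $Q$. Fix $\beta\in(0,\frac13]$ with $p(1+\beta)<n$, and set
\[
\eta=\frac{3^{-n}}{100},\qquad\vartheta(r)=\vartheta_0\min\{r^\beta,r^{-\beta}\},
\]
where $\vartheta_0$ is chosen so that $\sum_{r\in3^{\mathbb Z}}\vartheta(r)=\delta/100$.

A \emph{patch} on a cube $Q$ of side $r$ is a nonempty measurable set $S\subset X\cap\pi^{-1}(3Q)$ with three properties:
\begin{itemize}
\item $\pi$ is injective on $S$;
\item each point of $S$ sees a subset of $S$ of measure at least $|3Q|-\eta|Q|$;
\item the tangent planes at any two points of $S$ differ by at most $\vartheta(r)$.
\end{itemize}
Any two points of a patch see a common point, so its diameter in $\Sigma$ is at most $Cr$.

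\begin{lem}\label{goodpoints}
For each $r\in3^{\mathbb Z}$ there is a set $B_r\subset X$ with
\begin{equation}\label{badvolume}
|B_r|\le C\epsilon\,(r/\vartheta(r))^p
\end{equation}
and the following property. Suppose that $x\in X\setminus B_r$, that $|T_x-P|<\delta/2$, and that $Q$ is a cube of side $r$ with $\pi x\in3Q$. Then there is a patch on $Q$ whose points are seen by $x$ and have tangent planes within $\vartheta(r)/2$ of $T_x$.
\end{lem}

\begin{proof}
Write $\vartheta=\vartheta(r)$ and $\rho=3\sqrt n\,r$, and consider only points with $|T_x-P|<\delta/2$. For $v,v'\in P$ of length at most $\rho$, say that $(x,v,v')$ \emph{closes} if $E_x(v)$ and $E_x(v')$ exist, see each other, and have tangent planes within $\vartheta/2$ of $T_x$. We claim that the measure of the set of $x$ for which it does not close, averaged over $v$ and $v'$, is at most $C\epsilon(r/\vartheta)^p$.

Assume the claim. Let $B_r$ be the set of $x$ for which the non-closing pairs $(v,v')$ have measure greater than $(\eta|Q|/2)^2$. Chebyshev's inequality gives \eqref{badvolume}. For $x\notin B_r$, discard each $v$ that fails to close with a set of $v'$ of measure greater than $\eta|Q|/2$. The discarded set has measure at most $\eta|Q|/2$. The remaining points $E_x(v)$ over $3Q$ form the required patch.

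To prove the claim, fix $v,v'$ spanning a $2$-plane $\Pi$.

\textbf{Case 1:} $p>2$. Let
\[
g(x)^p=\rho^{p-2}\int|A|^p(E_x(w))\,dw,
\]
where the integral is over those $w\in\Pi$ with $|w|\le\rho$ for which $E_x(w)$ exists. Preservation of measure gives $\int_Xg^p\le C\rho^p\epsilon$. Suppose that $E_x$ is defined on an open disk in $\Pi$ about $0$ of radius at most $\rho$. By Morrey's inequality, the tangent plane oscillates by at most $Cg(x)$ over this disk. If $Cg(x)\le\vartheta/2$, then $E_x$ extends to the closed disk by completeness, and hence to a larger disk. In that case $E_x$ is a smooth section of $\pi$ over the whole disk of radius $\rho$, and the triple closes. The claim follows from Chebyshev's inequality.

\textbf{Case 2:} $p=2$. Lift the three sides of the triangle in turn:
\[
x_1=E_x(v),\qquad x_2=E_{x_1}(v'-v),\qquad x'=E_{x_2}(-v').
\]
By \eqref{segments} and preservation of measure, we may discard a set of $x$ of measure $C\epsilon(r/\vartheta)^2$ and assume the following. The three lifts exist and have $\kappa\le\vartheta/6$. Also, from each of $x$ and $x'$, the segments of length $50\rho$ in at least nine tenths of the directions of $\Pi$ have $\kappa\le\vartheta$, and therefore lift.

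If $x'=x$, the triple closes. Suppose that $x'\ne x$. Since $\pi x'=\pi x$, the two fans of lifted segments are disjoint. They lie in the slice $\Sigma_{\Pi,a}$ through $x$, within distance $55\rho$ of $x$ in that slice, and their total area is at least $\frac95\pi(50\rho)^2$. By \eqref{hartman}, $\int|K|\ge1$ over the ball of radius $55\rho$ about $x$ in the slice.

Let $k(a)=\int_{\Sigma_{\Pi,a}}|K|$. A maximal $110\rho$-separated set of such points $x$ in the slice has at most $k(a)$ elements. By \eqref{hartman} again, the set of all such points has area at most $C\rho^2k(a)$. We integrate in $a$ and average over $v,v'$, noting that $\Pi$ is uniformly distributed. This gives the bound $C\rho^2\mathcal K(P)$ and proves the claim.
\end{proof}

Patches that meet must agree almost everywhere, in the following sense.

\begin{lem}\label{chain}
Let $S_1,\dots,S_k$, $k\le4$, be patches on cubes $Q_i$ of side $r$ or $3r$. Suppose that all the $3Q_i$ contain one cube $Q$ of side $r$. If each $S_i$ meets $S_{i+1}$, then all the $S_i$ have a common point.
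\end{lem}

\begin{proof}
Let $x\in S_i\cap S_{i+1}$. For all $y\in Q$ outside a set of measure $2\cdot3^n\eta|Q|$, both patches contain the point over $y$ that is seen by $x$. Choose $y$ outside these at most three exceptional sets, and use the injectivity of $\pi$ on each patch.
\end{proof}

Thus meeting is an equivalence relation on the patches on a given cube. Suppose that $Q'$ is the parent of $Q$, a child of $Q$, or a cube of the same size that touches $Q$. We call a class on $Q$ and a class on $Q'$ \emph{linked} if some representatives meet. By Lemma \ref{chain}, all representatives then meet, and a class on $Q$ is linked to at most one class on $Q'$.

Let $Q'$ be the parent or a child of $Q$, of side $r'$. Let $S$ be a patch on $Q$ whose tangent planes are at distance less than $\delta/2$ from $P$. Then:
\begin{itemize}
\item[$(*)$] either $S$ meets a patch on $Q'$, or the part of $S$ over $Q\cap Q'$ lies in $B_{r'}$. This part has measure at least $|Q\cap Q'|/2$.
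\end{itemize}
Indeed, if that part contains some $x\notin B_{r'}$, take the patch on $Q'$ given by Lemma \ref{goodpoints}. Both it and $S$ contain most of the points over $Q\cap Q'$ that are seen by $x$. Since $p(1+\beta)<n$ and $\epsilon$ is small, \eqref{badvolume} excludes the second alternative in $(*)$ when $r'\ge1$.

\begin{proof}[Proof of Proposition \ref{sheets}]
\textbf{Step 1: the sheets.} A \emph{seed} is a patch on a unit cube whose tangent planes are within $\delta/4$ of $P$. Starting from a seed, assign linked classes to all ancestors of its cube. Then descend from these ancestors, assigning a class to a child whenever a linked class exists. By the choice of $\vartheta$, all tangent planes that occur are at distance less than $\delta/2$ from $P$, so $(*)$ applies throughout. We call the resulting assignment a \emph{sheet}.

A cube that receives a class is \emph{active}. An inactive cube with an active parent is a \emph{stopping cube}. By $(*)$, stopping cubes have side less than $1$. Touching active cubes of equal size carry linked classes. This follows from Lemma \ref{chain}, by induction downward from a common ancestor.

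Links are unique, so two sheets that share a class on one cube coincide. Hence distinct sheets have disjoint patches on each cube, and there are countably many sheets. By $(*)$, a stopping cube of side $r$ accounts for a subset of $B_r$ of measure at least $r^n/2$. These subsets are disjoint for distinct cubes and for distinct sheets. The number of stopping cubes of side $r$, counted over all sheets, is therefore at most
\begin{equation}\label{count}
2r^{-n}|B_r|\le Cr^{p(1-\beta)-n}\le Cr^{4/3-n}.
\end{equation}

\textbf{Step 2: each sheet is a graph.} Fix a sheet, and let $U$ be the complement of the union of the closures of its stopping cubes. If $y\in U$, every cube whose closure contains $y$ is active. The patches on the cubes containing $y$ shrink to a point $s(y)\in X$ over $y$, by completeness, and $|T_{s(y)}-P|\le\delta/2$.

Let $\mathcal N\subset X$ be a neighborhood of $s(y)$ that is a graph over a ball. For small $r$, consider the cubes of side $r$ whose closures contain $y$. Their patches lie within distance $Cr$ of $s(y)$, and hence in $\mathcal N$. On these cubes and on all their descendants $Q$, the set $\mathcal N\cap\pi^{-1}(3Q)$ is itself a patch, because its tangent planes oscillate by at most $C$ times the side of $Q$ and $\beta<1$. So all these descendants are active. It follows that $U$ is open and that $s$ is a smooth local inverse of $\pi$.

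Two points $y,y'\in U$ lie in equal or touching active cubes of side at most $3|y-y'|$. Hence $\dist_\Sigma(s(y),s(y'))\le C|y-y'|$. The function $u=F\circ s-\mathrm{id}$ thus has a Lipschitz extension to $P$, which proves (i).

For each stopping cube $Q$ of side $r$, choose $\theta_Q:P\to[0,1]$ with $\theta_Q=0$ on $2Q$, $\theta_Q=1$ outside $3Q$, and $|D\theta_Q|\le C/r$. Put $\chi=\inf_Q\theta_Q$. This function vanishes near each point outside $U$. Near a point of $U$, only finitely many $\theta_Q$ differ from $1$, by \eqref{count}. So $\chi$ is locally Lipschitz, and (ii) follows from \eqref{count} because $4/3>6/5$.

\textbf{Step 3: the sheets cover.} The set $\bigcup_{r\le1}B_r$ has finite measure. Let $x$ lie outside it, with $|T_x-P|<\delta/5$. Lemma \ref{goodpoints} gives patches seen by $x$ on all cubes of side at most $1$ that contain $\pi x$. Consecutive ones meet, and the largest is a seed. They belong to a sheet $\alpha$, and they shrink to $x$. In particular $x$ is determined by $\alpha$ and $\pi x$.

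Unless $\pi x\in3Q$ for a stopping cube $Q$ of this sheet, we have $x\in s_\alpha(\{\chi_\alpha=1\})$. The exceptional points have total measure at most $\sum_\alpha\sum_Q|3Q|<\infty$. Taking the sheets for all of the finitely many planes $P$ proves (iii).
\end{proof}

\section{The Flux of a Sheet}

We now return to translators and complete the proof of Theorem \ref{immersed}. Assume that $2\le p<n$, fix one of the sheets of Proposition \ref{sheets}, and drop its index.

\begin{lem}\label{tilt}
If $\delta$ is small, depending on $n$, $N$ and $p$, there is a constant matrix $\xi$ with $Du-\xi\in L^2(P)$.
\end{lem}

\begin{proof}
Write $V=v+v^*$ with $v\in P$ and $v^*\in P^\perp$. On $U$, equation \eqref{transeq} reads
\[
g^{ij}D_{ij}u+v\cdot Du=v^*,
\]
where $g$ is the induced metric. Set $b^{ij}=\delta^{ij}-g^{ij}$ on $U$ and $b^{ij}=0$ elsewhere, so that $|b|\le C\delta^2$. Let $q=6/5$ and $w=\chi Du$. By Proposition \ref{sheets}(ii) and \eqref{hyp}, we have $Dw\in L^p+L^q$ and
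\[
\divg w+v\cdot w-v^*=b^{ij}D_iw_j+f,\qquad f\in L^q .
\]
The functions $e=w-Du$ and $c_{ij}=D_iw_j-D_jw_i=D_i\chi\,D_ju-D_j\chi\,D_iu$ also lie in $L^q$, and $c_{ij}=D_ie_j-D_je_i$ in the sense of distributions. Differentiating gives
\[
(\Delta+v\cdot D)D_kw_j=D_{kj}(b^{il}D_iw_l+f)+D_{ki}c_{ij}+v_iD_k(D_ie_j-D_je_i).
\]

The symbols $\zeta_j\zeta_k/(|\zeta|^2-\sqrt{-1}\,v\cdot\zeta)$ are Fourier multipliers on $L^p$ and on $L^q$, with norms bounded independently of $v$. To see this, rotate $v$ onto a coordinate axis and apply the Marcinkiewicz theorem \cite[Chapter IV, \S6]{St}. A tempered solution of $(\Delta+v\cdot D)W=0$ has Fourier transform supported at the origin. It is therefore a polynomial, and it vanishes if it lies in $L^p+L^q$. Consequently
\[
Dw=\mathcal T(Dw)+f',\qquad f'\in L^q,
\]
where $\mathcal T$ is a linear operator of norm at most $C\delta^2$ on both $L^p$ and $L^q$. For small $\delta$, the Neumann series shows that $Dw\in L^q$.

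By the Sobolev inequality, $w-\xi\in L^{6n/(5n-6)}$ for some constant $\xi$. The exponent is at most $2$ because $n\ge3$. Since $w$ is bounded, $w-\xi\in L^2$. Finally $e\in L^2$.
\end{proof}

The set $s(\spt\chi)$ is closed in $\Sigma$ and is contained in the open set $s(U)$. We may therefore regard $\chi$ as a locally Lipschitz function on $\Sigma$, equal to zero outside $s(U)$.

\begin{lem}\label{sheetflux}
If $f$ is locally Lipschitz on $\Sigma$, $0\le f\le\chi$ and $\nabla f\in L^1$, then $\int fh=-\int\nabla f\cdot\nabla z$.
\end{lem}

\begin{proof}
Let $T_\infty$ be the graph of $\xi$, and let $t=|T_x-T_\infty|$. By Lemma \ref{tilt}, $t\in L^2(s(U))$. The distance from $V$ to $T_\infty$ is at most $|H|+t$, and $s(U)$ has infinite volume. Hence $V\in T_\infty$ and $|H|\le t$.

Orient $s(U)$ and $T_\infty$ as graphs over $P$. Let $\tau$ be the volume form of $T_\infty$, extended to $\R^N$ by orthogonal projection, and let $\omega=\iota_V\tau$. On $s(U)$ we have $\iota_{V^\top}\tau=(1+O(t^2))*dz$ and $\iota_{V^\perp}\tau=O(t|H|)$. So $*dz=\omega+O(t^2)$, and \eqref{flux} gives
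\[
\int\phi_Lfh+\int\phi_L\nabla f\cdot\nabla z=-\int f\,d\phi_L\wedge\omega+O\Big(\frac1L\int_{s(U)}t^2\Big).
\]
The right side tends to $0$ by Lemma \ref{stokes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{immersed}]
The case $p=1$ was proved in \S2, and the case $p=n$ is \cite[Theorem 1.1]{H}. Let $2\le p<n$. Number the sheets and put $\Theta_k=1-\prod_{\alpha\le k}(1-\chi_\alpha)$. Lemma \ref{sheetflux} applies to each difference $\Theta_k-\Theta_{k-1}$, so
\[
\int\Theta_kh=-\int\nabla\Theta_k\cdot\nabla z .
\]
The functions $\Theta_k$ increase to a limit $\Theta$. Their gradients converge in $L^1$ by dominated convergence, since $\sum_\alpha|\nabla\chi_\alpha|\in L^1$. Hence the same identity holds for $\Theta$.

By Proposition \ref{sheets}(iii), $1-\Theta\in L^1$. Applying \eqref{flux} to $\phi_L(1-\Theta)$ and letting $L\to\infty$ gives
\[
\int(1-\Theta)h=\int\nabla\Theta\cdot\nabla z .
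\]
Adding the two identities, we obtain $\int h=0$.
\end{proof}

\section{Embedded Hypersurfaces}

In this section we prove Theorem \ref{embedded}. By Theorem \ref{immersed}, we may assume that $1<p<2$. Since $|H|\le\min\{1,\sqrt n|A|\}$, it follows that
\begin{equation}\label{integrable}
\int\big(h+|H||A|+\min\{|A|,|A|^2\}\big)<\infty,
\end{equation}
and that $|A|$ is integrable over every set of finite volume. Embeddedness is used only in the first lemma. Let $\nu$ be a local unit normal.

\begin{lem}\label{oneplane}
There is a unit vector $e\perp V$ such that the function $t=|\nu-(\nu\cdot e)e|$ satisfies $\operatorname{vol}\{t>\epsilon\}<\infty$ for every $\epsilon>0$.
\end{lem}

\begin{proof}
Choose unit vectors $e_1,\dots,e_{2n+1}$, any $n+1$ of which are independent. By compactness there is $c>0$ such that any two unit vectors $\nu,\nu'$ satisfy $|\nu\cdot e_i|,|\nu'\cdot e_i|\ge2c$ for some $i$. We use the lifts of \S2 for $P_i=e_i^\perp$ and $X_i=\{|\nu\cdot e_i|>c\}$.

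For $x\in X_i$, let $I_i(x)$ be the mean of $\lim_{L\to\infty}\kappa(x,L\theta)$ over the unit vectors $\theta\in P_i$. By H\"older's inequality, the parts of the rays beyond distance $L$ contribute at most
\[
C\int_{|v|>L}|A|(E_x(v))\,|v|^{1-n}\,dv\le C\|A\|_{L^p}L^{1-n/p},
\]
where we integrate over those $v$ for which $E_x(v)$ exists. The remaining contribution is in $L^p(X_i)$ by \eqref{segments}. Let $G_\epsilon$ be the set of $x$ such that $I_i(x)\le\epsilon$ whenever $x\in X_i$. Its complement has finite volume, so $G_\epsilon$ is nonempty.

We claim that, for small $\epsilon$, the tangent planes at any $x,x'\in G_\epsilon$ differ by at most $C\epsilon$. Choose $i$ for their normals as above, and write the two planes as graphs over $P_i$ with slopes $\xi$ and $\xi'$. Suppose that $|\xi-\xi'|>C_1\epsilon$ with $C_1$ large, and let $\theta=(\xi-\xi')/|\xi-\xi'|$.

From each of $x$ and $x'$, at least three quarters of the rays lift with $\kappa\le4\epsilon$. For large $R$, the two resulting fans both lie over at least a third of the ball of radius $R$ in $P_i$, and their heights there are $O(R)$. Fix a large number $M$. By \eqref{segments}, the points $y\in X_i$ with $\kappa(y,MR\theta)+\kappa(y,-MR\theta)>\epsilon$ have measure $O(R^p)=o(R^n)$. Hence there are points $y,y'$, one in each fan, that have the same projection and are not in this set.

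The segment of length $2MR$ in the direction $\theta$, centered at $\pi y$, lifts through $y$ and through $y'$. The slopes of the two lifts are within $C\epsilon$ of $\xi\cdot\theta$ and $\xi'\cdot\theta$. So their height difference has derivative at least $\epsilon$, and it is $O(R)$ at the center. If $M\epsilon$ is large enough, the lifts cross. At the crossing, two points of $\Sigma$ with different tangent planes have the same image. This contradicts embeddedness and proves the claim.

As $\epsilon\to0$, the tangent planes on the nested sets $G_\epsilon$ converge to a hyperplane $e^\perp$, and $t\le C\epsilon$ on $G_\epsilon$. Finally, $|V\cdot e|\le|H|+Ct$. Since $H\in L^2$ and $\Sigma$ has infinite volume, $V\cdot e=0$.
\end{proof}

From now on we may pass to a double cover and assume that $\nu$ is globally defined. Write $H=H_0\nu$, where $H_0=\nu\cdot V$. Then $|H_0|\le t$, and the symmetry of the shape operator gives
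\begin{equation}\label{codazzi}
\nabla_{V^\top}\nu=\nabla H_0 .
\end{equation}
Let $F'=F-zV$, and define the parabolic distance $\varrho=(1+|F'|^4+z^2)^{1/4}$.

\begin{lem}\label{hardy}
We have $\int_\Sigma t^2\varrho^{-2}<\infty$.
\end{lem}

\begin{proof}
Let $Z=F'+2zV$ and $Y=Z/\varrho^2$, so that $Y$ is bounded. We have $\divg_\Sigma Z=n+1-h$. The ambient gradient $D\varrho=(|F'|^2F'+zV/2)/\varrho^3$ satisfies
\[
D\varrho\cdot Z\le\varrho,\qquad D\varrho\cdot Z^\perp\ge-C\varrho^2|H| .
\]
Therefore
\[
\divg Y^\top=\divg_\Sigma Y+Y\cdot H\ge\frac{n-1}{\varrho^2}-C\Big(\frac{|H|}{\varrho}+h\Big)\ge\frac1{2\varrho^2}-Ch .
\]

Let $\Phi=\Phi(\nu)=(t-\epsilon)_+^2$. As a function of $\nu\in\R^{n+1}$, this is the squared distance to a convex set. So $|D\Phi|\le2\sqrt\Phi$, and $D\Phi$ is $2$-Lipschitz. By Lemma \ref{oneplane}, $\Phi$ vanishes outside a set of finite volume. The error terms from the cutoffs $\phi_L$ therefore tend to zero in the integrations by parts below.

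Put $k=2z/\varrho^2$, so that $|k|\le2$ and $|\nabla k|\le C/\varrho$. Using \eqref{codazzi}, we find
\[
\int\Phi\divg Y^\top=-\int\frac{\nabla\Phi\cdot F'}{\varrho^2}-\int k\,D\Phi\cdot\nabla H_0
=-\int\frac{\nabla\Phi\cdot F'}{\varrho^2}+\int H_0\divg\big(k(D\Phi)^\top\big).
\]
The last expression is at most
\[
C\int\Big(\frac{\sqrt\Phi}{\varrho}\big(|A|+|H|\big)+|H||A|+h\Big).
\]
We apply Young's inequality, except where $|A|>1$, where we use $\sqrt\Phi/\varrho\le1$. Together with \eqref{integrable}, this bounds the expression by $\frac14\int\Phi\varrho^{-2}+C$, with $C$ independent of $\epsilon$. Hence $\int\Phi\varrho^{-2}\le C$, and we let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedded}]
The vector field $W=(\nu\cdot e)V-H_0e$ is tangent to $\Sigma$. Up to sign, it is dual to the restriction of the constant form $\iota_V\iota_e(dx^1\wedge\dots\wedge dx^{n+1})$. In particular it is divergence free.

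Let $f$ be a smooth odd function of $\nu\cdot e$ that equals $1$ where $\nu\cdot e\ge\frac12$. Then $\nabla f\in L^1$ by Lemma \ref{oneplane}, and $\int\nabla f\cdot W=0$ by Lemma \ref{stokes}. The tangent field
\[
\mathcal E=\nabla z-fW=(1-f\,\nu\cdot e)V-H_0(\nu-fe)
\]
is the sum of a multiple of $V$ of size $O(t^2)$ and a vector of size $O(t|H|)$.

Let $\psi=\psi_0(\varrho/R)$, where $\psi_0$ is a cutoff that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Then $|D\psi|\le C/\varrho$ and $|D\psi\cdot V|\le C/\varrho^2$. By \eqref{flux},
\[
\int\phi_L\psi h=-\int\nabla(\phi_L\psi)\cdot\mathcal E+\int\phi_L\psi\,\nabla f\cdot W .
\]
Lemma \ref{hardy} shows that $\mathcal E$ is integrable on $\{\varrho\le2R\}$. We may therefore let $L\to\infty$ to get
\[
\int\psi h\le C\int_{\{\varrho\ge R\}}\Big(\frac{t^2}{\varrho^2}+h\Big)+\int\psi\,\nabla f\cdot W .
\]
The right side tends to $0$ as $R\to\infty$. Thus $H\equiv0$.
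\end{proof}

\section{Non-Flat Examples}

It remains to prove Theorem \ref{examples}. We use the spinor representation of surfaces in $\R^3$, for which see \cite{Ko}. A different Weierstrass formula for translators is given in \cite{MM}. Let $\D$ be the unit disk with coordinate $w$, and take $V=(1,0,0)$.

\begin{lem}\label{spinor}
Let $\Psi=(\psi_1,\psi_2):\D\to\C^2\setminus\{0\}$ be a smooth solution of
\begin{equation}\label{dirac}
\bar\partial\psi_1=-iU\bar\psi_2,\qquad\bar\partial\psi_2=iU\bar\psi_1,\qquad U=\tfrac12\im(\psi_1\bar\psi_2).
\end{equation}
Put $\lambda=|\Psi|^2$ and $\Omega=(\psi_1^2+\psi_2^2,\ i(\psi_1^2-\psi_2^2),\ 2i\psi_1\psi_2)$. Then $F=\re\int\Omega\,dw$ is a translator with metric $\lambda^2|dw|^2$ and unit normal
\[
\nu=\lambda^{-1}\big(2\im(\psi_1\bar\psi_2),\ 2\re(\psi_1\bar\psi_2),\ |\psi_2|^2-|\psi_1|^2\big).
\]
\end{lem}

\begin{proof}
Direct computation gives $\Omega\cdot\Omega=0$, $|\Omega|^2=2\lambda^2$, $\nu\cdot\Omega=0$ and $\bar\partial\Omega=2U\lambda\nu$. The last vector is real, so $\re(\Omega\,dw)$ is closed. Hence $F$ is a conformal immersion, and
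\[
H=2\lambda^{-2}\bar\partial\Omega=4U\lambda^{-1}\nu=(\nu\cdot V)\nu . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Fix $\gamma\in(1/p,1)$ and write $d(w)=1-|w|^2$. In Steps 1 and 2, the constants are independent of the small parameter $\epsilon$.

\textbf{Step 1: holomorphic data.} On the compact genus two curve $y^2=x^5-1$, the holomorphic form $dx/y$ has a single zero, which is double. Lift $\epsilon\,dx/y$ to the universal cover $\D$ and write it as $a^2dw$. The holomorphic function $a$ has simple zeros $b_1,b_2,\dots$, which are uniformly separated in the hyperbolic metric. Let $m_j=(w-b_j)/(1-\bar b_jw)$. Choose $c>0$ so that the disks $\{|m_j|<2c\}$ are disjoint, and let $D_j=\{|m_j|<c\}$. By compactness of the curve,
\[
d\,|a|^2\asymp\epsilon\min_j|m_j|^2 .
\]
The spinor $(a,0)$ describes a branched cover of a plane. To remove the branch points, set
\[
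t_j=2^{-j}d(b_j),\qquad g=\sum_jt_j\big(m_j+m_j^{-1}\big),\qquad\Psi_0=(a,ag),\qquad\lambda_0=|\Psi_0|^2 .
\]
The function $g$ is bounded outside $\bigcup D_j$, and $g=t_j/m_j+O(1)$ in $D_j$. So $\Psi_0$ is holomorphic and nowhere zero, with
\begin{equation}\label{lambda}
d\lambda_0\asymp\epsilon\ \text{ outside }\textstyle\bigcup D_j,\qquad d\lambda_0\asymp\epsilon(|m_j|^2+t_j^2)\ \text{ in }D_j .
\end{equation}
We have $|\im(m_j+m_j^{-1})|\le(1-|m_j|^2)/|m_j|$ and
\begin{equation}\label{mobius}
|m_j'|=(1-|m_j|^2)/d\le4/d(b_j).
\end{equation}
It follows that $|a|^2|\im g|\le C\epsilon$.

\textbf{Step 2: solving the equation.} We look for a solution of the form $\Psi=M\Psi_0$, with $M$ in the closed convex set
\[
\mathcal M=\big\{M\in C(\D,\C^{2\times2}):\ |M-I|\le\tfrac12,\ |\im M|\le d^\gamma\big\}.
\]
For $M\in\mathcal M$ we have $\lambda\asymp\lambda_0$. A real matrix multiplies $\im(\psi_1\bar\psi_2)$ by its determinant. Hence
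\[
|U|\le C|a|^2|\im g|+C|\im M|\,\lambda_0\le C\epsilon\,d^{\gamma-1}.
\]
Regard $\Psi_0$ as a column vector, and define the matrix
\[
f[M]=\frac U{\lambda_0}\begin{pmatrix}-i\bar\psi_2\\ i\bar\psi_1\end{pmatrix}\Psi_0^* .
\]
Then $|f[M]|\le C\epsilon\,d^{\gamma-1}$, and the equation $\bar\partial M=f[M]$ implies \eqref{dirac}.

We use the classical solution operator for the Schwarz problem \cite{Ve}, applied to each entry:
\[
\mathcal Sf(w)=\frac1\pi\int_\D\Big(\frac{f(\zeta)}{w-\zeta}+\frac{w\,\overline{f(\zeta)}}{1-\bar\zeta w}\Big)\,dA(\zeta).
\]
It satisfies $\bar\partial\mathcal Sf=f$ and
\[
\im\mathcal Sf(w)=\frac{d(w)}\pi\,\im\int_\D\frac{f(\zeta)\,dA(\zeta)}{(w-\zeta)(1-\zeta\bar w)} .
\]
Since $0<\gamma<1$, we have the elementary bounds
\[
\int_\D\frac{d(\zeta)^{\gamma-1}}{|w-\zeta|}\,dA\le C,\qquad\int_\D\frac{d(\zeta)^{\gamma-1}}{|w-\zeta||1-\zeta\bar w|}\,dA\le Cd(w)^{\gamma-1}.
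\]
Thus, for small $\epsilon$, the map $M\mapsto I+\mathcal Sf[M]$ sends $\mathcal M$ into itself. It is continuous for locally uniform convergence, by dominated convergence, and its image is locally equicontinuous. The Schauder--Tychonoff theorem gives a fixed point $M$, which is smooth by elliptic regularity. Lemma \ref{spinor} now yields a translator $F:\D\to\R^3$.

By \eqref{lambda}, the metric dominates a multiple of the hyperbolic metric outside the disks $D_j$. These disks are uniformly separated and have bounded hyperbolic diameter, so the metric is complete. The surface is conformally a disk, so it is not a plane.

\textbf{Step 3: integrability.} We now fix $\epsilon$ and take derivatives with respect to the Euclidean metric of $\D$. The normal $\nu$ corresponds to $\psi_2/\psi_1$ under stereographic projection. Therefore
\[
\int|A|^p=\int_\D|\nabla\nu|^p\lambda^{2-p}\,dA,\qquad|\nabla\nu|\le C|\nabla M|+C\frac{|a|^2|g'|}{\lambda_0}.
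\]

On the disk of radius $d(w)/8$ about $w$, write $M$ as the sum of a holomorphic matrix and the Cauchy transform of $f[M]$ over the doubled disk. The holomorphic part has imaginary part $O(d^\gamma)$, so its derivative is $O(d^{\gamma-1})$. By the Calder\'on--Zygmund inequality, the mean of $|\nabla M|^p$ over the disk is then at most $Cd^{(\gamma-1)p}$. Since $\lambda\le C/d$, the first term contributes at most $C\int_\D d^{\gamma p-2}\,dA$. This is finite because $\gamma p>1$.

By \eqref{lambda} and \eqref{mobius}, the second term is bounded outside $\bigcup D_j$. In $D_j$ it is at most
\[
C+\frac{Ct_j}{d\,(|m_j|^2+t_j^2)}.
\]
The bounded part contributes $C\int_\D d^{p-2}\,dA<\infty$. The remaining part contributes at most
\[
C\sum_j\int_{|m|<c}t_j^p(|m|^2+t_j^2)^{2-2p}\,dA(m)\le C\sum_jt_j^{2-p}\int_{|m|<c}|m|^{2-2p}\,dA(m),
\]
which is finite because $p<2$ and $t_j\le2^{-j}$. Thus $A\in L^p$. Since $|H|\le1$, we also have $\int|H|^2\le\int|H|^p<\infty$.
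\end{proof}

\end{document}
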